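\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Wl}{\underline{W}}

\title{Continuity and Robustness of Persuasion with\\ Infinite Spaces and Many Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradwohl, Hu and Smorodinsky (2026) proved that four properties of a finite persuasion model with one receiver are equivalent: continuity of the value in the receiver's utility, max-min robustness, regret robustness, and robustness to tie-breaking. We prove the equivalence for compact metric state and action spaces and for any number of receivers whose benchmark utilities do not depend on one another's actions. The last condition cannot be dropped. With a single externality, the value can be locally constant while a slightly ignorant sender loses almost all of it. For one receiver we also find the limiting loss exactly, compare continuity and robustness at a sharp square-root rate, and show that robustness is generic in infinite models.
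\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{KG}, a sender commits to a way of disclosing information about a state, and a receiver acts on what he learns. Her optimal policy is tailored to his utility and often leaves him exactly indifferent. A small error about that utility can therefore have a large effect.

\citet{GHS} distinguish two parties who may make such an error. If only the modeler makes it, what matters is whether the sender's optimal value is \emph{continuous} in the receiver's utility. If the sender is unsure as well, what matters is whether the value is \emph{robust}, that is, whether she nearly obtains it by maximizing her worst-case payoff or by minimizing her worst-case regret. Their main theorem says that these three properties are equivalent. They add a fourth equivalent property, robustness to the receiver's tie-breaking rule.

Their model has one receiver and finitely many states and actions. The proof relies on the dimensions of best-reply polytopes and on a finite list of extreme policies. Many applications, however, have a continuum of states or actions, or several receivers. Does the equivalence survive? An example shows what is involved.

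\begin{example}\label{ex:intro}
The state is $0$ or $1$ with equal probability. A firm (the sender) can send private signals to an analyst and an editor. The analyst either forecasts the state or stays silent. He gets $1$ for a correct forecast, $0$ for a wrong one, and $3/4$ for silence. The editor decides whether to reserve space for a story, and is indifferent. The firm gets $v=1$ if there is both a forecast and space for it, or if there is neither. Otherwise it gets $v=0$.

Suppose first that each receiver's utility is perturbed by at most $1/8$, in a way that depends only on his own action and the state, and that the firm knows the perturbation. The firm leaves the editor uninformed and works out what he will do. It then reveals the state to the analyst if space will be reserved, and reveals nothing otherwise. Its payoff is $1$, so these perturbations give no sign of fragility.

Now suppose the firm does not know which of two perturbations has occurred. In the first, reserving space and staying silent each earn a small bonus $\delta$. In the second, each carries a penalty $\delta$. In the first case the firm is paid only if the analyst assigns probability above $3/4$ to some state. In the second it is paid only if he does not. Hence no policy guarantees more than $1/2$. Tie-breaking matters too. The editor may always reserve space or never do so, and the firm's payoffs in these two cases add up to $1$.

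The value is in fact discontinuous, but it takes a perturbation that links the receivers to see this. Give the editor the utility $-\delta v$. He can always switch to a constant action, so the firm gets at most the smaller of the probabilities of a forecast and of silence. This is at most $1/2$. \hfill$\square$
\end{example}

With several receivers, then, the modeler must consider all nearby utility profiles, including those with small externalities. Our main result, Theorem~\ref{thm:main}, says that if she does, every failure of robustness shows up as a discontinuity. The four notions are equivalent for compact metric state and action spaces, any continuous sender utility, and any number of receivers without externalities at the benchmark. The case of one receiver and finite spaces is Theorems 1 and 2 of \citet{GHS}.

Section~\ref{sec:model} gives the model, and Section~\ref{sec:main} establishes the equivalence. Section~\ref{sec:more} sharpens it for one receiver (Theorem~\ref{thm:one}) and derives genericity (Corollary~\ref{cor:generic}). It then shows that the equivalence is false for general interacting receivers (Theorem~\ref{thm:counter}), although its first three parts hold in monotone supermodular models (Proposition~\ref{prop:super}). Proofs are in the appendices.

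\subsection{Related literature}

The notions we study are those of \citet{GHS}. Lemma~\ref{lem:usc} extends their Proposition 2, and Lemma~\ref{lem:reduce} follows their Lemmas 4 and 6. \citet{LRS} study tie-breaking by one receiver on compact spaces. They show that it is irrelevant in generic finite models and in most ordered models, and they do not relate it to continuity. We borrow their method of shifting beliefs slightly in order to break ties.

A second line of work concerns leader--follower problems. \citet{Mol} and \citet{LM} approximate the pessimistic value by subtracting a small multiple of the leader's objective from the follower's. The same term appears in Lemma 8 of \citet{GHS}, and our Theorem~\ref{thm:one} rests on this idea. \citet{LC} bound the loss from approximate best replies under a positive inducibility gap, and \citet{YZ} study how to compute policies against such replies. The trade-off behind our square-root rate resembles the one in \citet{MP}.

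Finally, private persuasion of receivers without externalities is the setting of \citet{AB}. General games are treated by \citet{BM}, and adversarial equilibrium selection by \citet{MPT}. Two further ideas enter our main proof. Replacing a class of actions by a fixed mixture is in the spirit of dual reduction \citep{Mye}. Adding a squared norm to obtain strict optimizers is the classical farthest-point argument for exposed points \citep{Str}.

\section{Model and Preliminaries}\label{sec:model}

There are $n\ge1$ receivers. The state space $\Omega$ and the action spaces $A_1,\dots,A_n$ are compact metric spaces, and $A=\prod_iA_i$ has the maximum metric. The prior $\mu_0$ has full support. The sender's utility $v:A\times\Omega\to[0,1]$ is continuous.

A \emph{type} is a profile $\theta=(\theta_1,\dots,\theta_n)$ of continuous receiver utilities $\theta_i:A\times\Omega\to\mathbb R$. The model with type $\theta$ is denoted $G(\theta)$. Types carry the sup norm, and $\Ball_\delta(\theta)$ is the closed ball of radius $\delta$ in the space of all types. A type has \emph{no externalities} if each $\theta_i$ depends only on $(a_i,\omega)$. This is automatic when $n=1$. For a belief $\mu\in\Delta(\Omega)$ we write $f(a,\mu)=\int f(a,\omega)\,\mu(d\omega)$.

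A \emph{signal policy} $\pi$ is a Markov kernel from $\Omega$ to a product of $n$ standard Borel signal spaces. The receivers know $\theta$ and $\pi$. Each sees his own signal, and they play a Bayes--Nash equilibrium. If there are finitely many signals, an equilibrium exists \citep{Gli}. If there are no externalities, the equilibria are the profiles in which each receiver almost surely best-replies to his posterior on $\Omega$, so again one exists.

Let $W(\theta,\pi)$ and $\Wl(\theta,\pi)$ be the supremum and infimum of the sender's equilibrium payoffs, both set to $0$ if there is no equilibrium. The \emph{value} is
\[
W^*(\theta):=\sup_\pi W(\theta,\pi).
\]
For $n=1$ this is the usual persuasion value with sender-preferred tie-breaking.

An \emph{outcome} is a distribution $x$ on $A\times\Omega$ with marginal $\mu_0$. It is \emph{$\eta$-obedient at $\theta$} if
\[
\int\big[\theta_i(d(a_i),a_{-i},\omega)-\theta_i(a,\omega)\big]\,dx\le\eta
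\]
for every $i$ and every Borel map $d:A_i\to A_i$. The same bound then holds for randomized deviations, which are averages of such maps. \emph{Obedient} means $0$-obedient. Let $W^*_\eta(\theta)$ be the supremum of $\int v\,dx$ over $\eta$-obedient outcomes.

\begin{lemma}\label{lem:usc}
$W^*(\theta)=W^*_0(\theta)$, and this value is attained by an obedient outcome. Moreover, $W^*_\eta(\theta)\downarrow W^*(\theta)$ as $\eta\downarrow0$, and $W^*$ is upper semicontinuous.
\end{lemma}

\begin{definition}
$G(\theta_0)$ is \textbf{continuous} if $W^*$ is continuous at $\theta_0$.
\end{definition}

\subsection{Robustness}

An ignorant sender knows only that the type lies in a set $\Theta$. A policy is \emph{$\delta$-max-min} if it maximizes $\inf_{\theta\in\Theta}W(\theta,\pi)$ to within $\delta$. It is \emph{$\delta$-regret-minimizing} if it minimizes $\sup_{\theta\in\Theta}[W^*(\theta)-W(\theta,\pi)]$ to within $\delta$.

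\begin{definition}
$G(\theta_0)$ is \textbf{MM-robust} if for each $\epsilon>0$ there is $\delta>0$ with the following property. Whenever $\theta_0\in\Theta\subseteq\Ball_\delta(\theta_0)$, all $\delta$-max-min policies satisfy
\[
\sup_{\theta\in\Theta}|W(\theta,\pi)-W^*(\theta_0)|<\epsilon .
\]
It is \textbf{RM-robust} if the same holds for $\delta$-regret-minimizing policies.
\end{definition}

The slack $\delta$ serves only to ensure that the policies exist. When exact optimizers exist, as in the model of \citet{GHS}, the proof of Lemma~\ref{lem:reduce} shows that using them gives the same notions.

We measure the loss of an informed sender, of an ignorant sender, and of a sender facing adverse tie-breaking by
\begin{align*}
C(\delta)&:=W^*(\theta_0)-\inf_{\theta\in\Ball_\delta(\theta_0)}W^*(\theta),\\
M(\delta)&:=W^*(\theta_0)-\sup_\pi\inf_{\theta\in\Ball_\delta(\theta_0)}W(\theta,\pi),\\
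g&:=W^*(\theta_0)-\sup_\pi\Wl(\theta_0,\pi).
\end{align*}
The functions $C$ and $M$ are nondecreasing, and $0\le C\le M$. By Lemma~\ref{lem:usc}, continuity means that $C(\delta)\to0$ as $\delta\downarrow0$.

\begin{definition}
A model $G(\theta_0)$ with no externalities is \textbf{robust to tie-breaking} if $g=0$.
\end{definition}

\begin{lemma}\label{lem:reduce}
In any model, MM-robustness and RM-robustness are each equivalent to $\lim_{\delta\downarrow0}M(\delta)=0$. Hence each implies continuity.
\end{lemma}

\section{The Four Notions Are Equivalent}\label{sec:main}

\begin{theorem}\label{thm:main}
Let the state and action spaces be compact metric spaces, let the number of receivers be arbitrary, and let $\theta_0$ have no externalities. The following are equivalent:
\begin{itemize}
\item $G(\theta_0)$ is continuous.
\item $G(\theta_0)$ is MM-robust.
\item $G(\theta_0)$ is RM-robust.
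\item $G(\theta_0)$ is robust to tie-breaking.
\end{itemize}
\end{theorem}

Given Lemma~\ref{lem:reduce}, the theorem follows from the next two propositions. They show that $g=0$ is sufficient for robustness and necessary for continuity. Both are proved in Appendix~\ref{app:main}.

\subsection{Sufficient Condition}

\begin{proposition}\label{prop:suff}
If $\theta_0$ has no externalities, then $\lim_{\delta\downarrow0}M(\delta)\le g$.
\end{proposition}

Receivers of a nearby type choose approximate best replies, and with high probability these lie close to exact ones. A policy that does well under every tie-breaking rule therefore does well at all nearby types. We coarsen it to finitely many signals so that those types have equilibria.

\subsection{Necessary Condition}

\begin{proposition}\label{prop:nec}
If $\theta_0$ has no externalities and $G(\theta_0)$ is continuous, then $g=0$.
\end{proposition}

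We construct a nearby type whose optimal outcome can be turned into a policy that does well under all tie-breaking rules. Call two actions of a receiver \emph{duplicates} if they give him the same utility in every state. There are three obstacles.

First, there may be a continuum of duplicate classes, and the classes need not vary continuously. We give bonuses to finitely many classes so that all other actions become dominated. Each class gets its own bonus, chosen small enough for the geometry near that class.

Second, several receivers may hurt the sender by switching to duplicates together, even though no single switch hurts her. So it is not enough to make each receiver dislike $v$. We make receiver $i$ dislike the payoff that the sender would get if receivers $1,\dots,i-1$ randomized over their duplicates. Obedience then implies that she loses nothing when everyone randomizes. By continuity her payoff is close to the maximum possible, so every joint choice of duplicates must be nearly as good.

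Third, a receiver may be indifferent between actions that are not duplicates. We add to his utility a small multiple of the squared norm of each action's payoff vector. At the benchmark the sender can imitate this term by shifting his belief slightly, and the shift makes the recommended class beat all distant actions strictly.

\section{Rates, Genericity, and Non-Robustness}\label{sec:more}

With one receiver, the three losses do more than vanish together. They agree in the limit, and continuity controls robustness at every radius.

\begin{theorem}\label{thm:one}
Let $n=1$. For all $\delta,t>0$,
\begin{equation}\label{eq:rate}
C(\delta)\le M(\delta)\le C(t)+\frac{\delta}{t}.
\end{equation}
Moreover,
\[
\lim_{\delta\downarrow0}C(\delta)=\lim_{\delta\downarrow0}M(\delta)=g
=W^*(\theta_0)-\lim_{s\downarrow0}W^*(\theta_0-sv).
\]
\end{theorem}

Thus one direction of perturbation decides all four properties, and \eqref{eq:rate} involves no constant that depends on the model. If $C(t)\le Lt$ for all $t$, then $M(\delta)\le2\sqrt{L\delta}$. The exponent $1/2$ in this uniform bound cannot be improved.

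\begin{proposition}\label{prop:sharp}
For every even $m\ge64$ there is a model with one receiver, two states and $m+1$ actions in which $C(t)\le6t$ for all $t>0$, while $M(\delta)\ge\sqrt\delta/2$ at $\delta=1/(4m^2)$.
\end{proposition}

Theorem~\ref{thm:one} also extends the genericity result of \citet{GHS} to infinite models.

\begin{corollary}\label{cor:generic}
Let $n=1$. For every $\theta$, the model $G(\theta+sv)$ has all four properties for all but countably many $s\in\mathbb R$. The types with these properties form a dense $G_\delta$ set that is prevalent in the sense of \citet{HSY}.
\end{corollary}

\subsection{Two Caveats}

Theorem~\ref{thm:main} treats externalities in two ways, and both matter. First, they must be allowed in the perturbations. In Example~\ref{ex:intro} the value is locally constant among types with no externalities, yet the model is not robust.

Second, they cannot be allowed freely at the benchmark. One would like continuity to imply robustness in every information design problem. This fails by the widest possible margin.

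\begin{theorem}\label{thm:counter}
For every integer $m\ge2$ there is a finite model with two states and two receivers, only one of whom is affected by the other's action, such that $W^*(\theta)=1$ for all $\theta\in\Ball_{1/2}(\theta_0)$, but $M(\delta)\ge1-1/m$ for all $\delta>0$. The model is continuous, and it is neither MM-robust nor RM-robust.
\end{theorem}

In this model the receivers' game is supermodular, but the sender's utility is not monotone. Monotonicity restores the equivalence of continuity and robustness.

\begin{proposition}\label{prop:super}
Let $A_i=\{0,\dots,m_i\}$ and $\bar m=\max_im_i$. Suppose that in every state $v$ is nondecreasing in $a$ and each benchmark utility has increasing differences in $(a_i,a_{-i})$. Then $M(\delta)\le C(2\bar m\delta)$ for all $\delta>0$. Hence continuity, MM-robustness and RM-robustness are equivalent.
\end{proposition}

We do not characterize the robust models under arbitrary externalities, and we give no rate for Theorem~\ref{thm:main} when $n\ge2$.

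\appendix

\section{Proofs for Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:usc}]
The arguments are standard; compare \citet{BM} and \citet{SPO}. Equilibrium outcomes are obedient, because a receiver can apply $d$ to his own action. Conversely, let $x$ be obedient, and consider the policy that draws $a$ from $x(\cdot\mid\omega)$ and tells $a_i$ to receiver $i$. Following the recommendations is an equilibrium. Hence $W^*=W^*_0$. Obedient outcomes exist because the uninformative policy has an equilibrium.

The set of outcomes is weakly compact. Attainment and the convergence of $W^*_\eta$ therefore follow from this claim: if $x_k\to x$, where $x_k$ is $\eta_k$-obedient and $\eta_k\to0$, then $x$ is obedient.

Fix $i$ and $d$. By uniform continuity of $\theta_i$, we may assume that $d$ has finitely many values $b_j$. Given $\gamma>0$, choose compact sets $K_j\subseteq d^{-1}(b_j)$ whose union contains $a_i$ with $x$-probability at least $1-\gamma$. Choose a continuous partition of unity $(\psi_j)$ with $\psi_j=1$ on $K_j$. The gain from playing $b_j$ with probability $\psi_j(a_i)$ is continuous in the outcome and is at most $\eta_k$ at $x_k$. It is thus at most $0$ at $x$, where it differs from the gain from $d$ by at most $2\gamma\|\theta\|$. This proves the claim.

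Finally, an outcome that is obedient at $\theta\in\Ball_\delta(\theta_0)$ is $2\delta$-obedient at $\theta_0$. So $W^*(\theta)\le W^*_{2\delta}(\theta_0)$, which gives upper semicontinuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $U(\delta)=\sup_{\Ball_\delta(\theta_0)}W^*-W^*(\theta_0)$, which tends to $0$ by Lemma~\ref{lem:usc}. Let $\theta\in\Theta\subseteq\Ball_\delta(\theta_0)$. Every policy yields at most $W^*(\theta_0)+U(\delta)$ at $\theta$. A $\delta$-max-min policy yields at least $W^*(\theta_0)-M(\delta)-\delta$.

The infimum of the worst-case regret is at most $U(\delta)+M(\delta)$, and $W^*(\theta)\ge W^*(\theta_0)-M(\delta)$. So a $\delta$-regret-minimizing policy yields at least $W^*(\theta_0)-2M(\delta)-U(\delta)-\delta$. Hence $M(\delta)\to0$ implies both kinds of robustness.

Conversely, either kind of robustness, applied to $\Theta=\Ball_\delta(\theta_0)$, provides a policy that shows $M(\delta)\le\epsilon$. Continuity follows from $C\le M$.
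\end{proof}

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

Write $\theta_0=(u_1,\dots,u_n)$ with $u_i:A_i\times\Omega\to\mathbb R$. In both proofs, fix $\gamma>0$ and choose $r>0$ such that
\begin{equation}\label{eq:mod}
\dist(a,b)\le2r\quad\Longrightarrow\quad |v(a,\omega)-v(b,\omega)|\le\gamma\ \text{ for all }\omega .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:suff}}

Choose $\pi$ with $\Wl(\theta_0,\pi)\ge W^*(\theta_0)-g-\gamma$, and let $\mu_i$ be receiver $i$'s random posterior on $\Omega$. An \emph{$\eta$-best reply} to $\mu$ is an action that maximizes $u_i(\cdot,\mu)$ to within $\eta$. Let $e_i^\eta(\mu)$ be the largest distance from an $\eta$-best reply to the set of exact best replies. By compactness, $e_i^\eta(\mu)\downarrow0$ as $\eta\downarrow0$ for every $\mu$.\footnote{This function is measurable, and nearest best replies can be selected measurably, by the measurable maximum theorem \citep[Theorem 18.19]{ABo}.} Fix $\eta>0$ such that $\max_ie_i^\eta(\mu_i)\le r$ with probability at least $1-\gamma$.

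Suppose that under $\pi$ every receiver almost surely plays an $\eta$-best reply. Replacing each action by a nearest exact best reply produces an equilibrium at $\theta_0$. By \eqref{eq:mod}, this changes the sender's payoff by at most $2\gamma$. The original profile therefore gives her at least $W^*(\theta_0)-g-3\gamma$.

The map $\mu\mapsto u_i(\cdot,\mu)$ is continuous from the compact space $\Delta(\Omega)$ into the continuous functions on $A_i$. Partition $\Delta(\Omega)$ into finitely many Borel sets on each of which this map varies by at most $\eta/4$ in sup norm. Let $\pi'$ tell receiver $i$ only which set contains $\mu_i$.

For $\theta\in\Ball_{\eta/4}(\theta_0)$, the finite policy $\pi'$ has an equilibrium. Whatever the others do, receiver $i$'s equilibrium action is an $\eta/2$-best reply to his posterior $\bar\mu_i$ under $\pi'$. The function $u_i(\cdot,\bar\mu_i)$ is an average of $u_i(\cdot,\mu_i)$ over a set of the partition, so the two are within $\eta/4$. His action is thus an $\eta$-best reply to $\mu_i$. Hence $W(\theta,\pi')\ge W^*(\theta_0)-g-3\gamma$, and $M(\eta/4)\le g+3\gamma$. Since $M$ is nondecreasing and $\gamma$ is arbitrary, the result follows. \qed

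\subsection{Proof of Proposition~\ref{prop:nec}}

A positive affine rescaling of all types changes none of the notions, so assume $0\le u_i\le1$. Partition each $A_i$ into at most $N$ Borel \emph{blocks} of diameter at most $r$. Now fix $\epsilon>0$. It is important that $N$ does not depend on $\epsilon$.

Write $u_i^a=u_i(a,\cdot)$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ be the inner product and norm of $L^2(\mu_0)$. Since $\mu_0$ has full support, $a$ and $b$ are duplicates if and only if $\|u_i^a-u_i^b\|_2=0$. Duplicate classes are compact. Put
\[
w_i(a,\omega):=u_i(a,\omega)+\epsilon\|u_i^a\|_2^2 .
\]
For a duplicate class $c$, we write $u_i^c$ and $w_i(c,\cdot)$ for the common values on $c$.

\paragraph{Step 1: finitely many classes.}
For each duplicate class $c\subseteq A_i$, compactness gives $\beta_c\in(0,\epsilon]$ such that, for all $b\in A_i$,
\begin{equation}\label{eq:gauge}
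\epsilon\|u_i^b-u_i^c\|_2^2\le\beta_c\quad\Longrightarrow\quad\dist(b,c)\le r .
\end{equation}
The set $\{b:\max_\omega[w_i(b,\omega)-w_i(c,\omega)]<\beta_c\}$ is open and contains $c$. Finitely many of these sets cover $A_i$. Call the corresponding classes the \emph{cells} of receiver $i$. By compactness again, there is $t\in(0,\epsilon]$ such that every action $b$ of every receiver $i$ has a cell $c$ with
\begin{equation}\label{eq:cover}
w_i(b,\omega)<w_i(c,\omega)+\beta_c-t\quad\text{for all }\omega .
\end{equation}
For each cell $c$, let $R_c\subseteq c$ consist of one point from each block that meets $c$. Let $\sigma_c$ be the uniform distribution on $R_c$.

\paragraph{Step 2: a nearby type.}
Let $Z_i$ be the union of receiver $i$'s cells, and let $Z=\prod_iZ_i$. On $Z\times\Omega$ define $v_0=v$ and, for $i=1,\dots,n$,
\[
v_i(a,\omega):=\sum_{b\in R_c}\sigma_c(b)\,v_{i-1}(b,a_{-i},\omega),\quad\text{where $c$ is the cell containing }a_i .
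\]
A receiver's cells are finitely many disjoint compact sets, so each $v_i$ is continuous. Extend it to a continuous function $A\times\Omega\to[0,1]$ by Tietze's theorem.

Choose $K>0$ with $K\dist(c,c')\ge\epsilon$ for any two distinct cells of the same receiver. Define $f_i:=w_i-tv_{i-1}$ and, for $a,b\in A_i$,
\begin{align*}
\rho_i(a,b)&:=K\dist(a,b)+\max_{a_{-i},\omega}|f_i(a,a_{-i},\omega)-f_i(b,a_{-i},\omega)|,\\
\varphi_i(a)&:=\max\Big\{0,\ \max_{\text{cells }c}\ \max_{b\in c}\,[\beta_c-\rho_i(a,b)]\Big\}.
\end{align*}
The function $\varphi_i$ is continuous, takes values in $[0,\epsilon]$, and equals $\beta_c$ on each cell $c$. Let $\theta_i:=f_i+\varphi_i$. Then $\theta\in\Ball_{2\epsilon}(\theta_0)$.

At $\theta$, every action $a\notin Z_i$ is strictly dominated. If $\varphi_i(a)=0$, it is dominated by any action in the cell that \eqref{eq:cover} assigns to it. Otherwise $\varphi_i(a)=\beta_c-\rho_i(a,b)$ for some cell $c$ and some $b\in c$, and then
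\[
\theta_i(a,\cdot)\le f_i(b,\cdot)+\beta_c-K\dist(a,b)<\theta_i(b,\cdot).
\]
Let $x$ be an obedient outcome at $\theta$ with $\int v\,dx=W^*(\theta)$. Strictly dominated actions have probability zero, so $x$ is concentrated on $Z\times\Omega$.

\paragraph{Step 3: two consequences of obedience.}
Receiver $i$ could replace each action by a draw from $\sigma_c$, where $c$ is its cell. This leaves $w_i+\varphi_i$ unchanged and turns $v_{i-1}$ into $v_i$. Obedience gives $\int v_i\,dx\ge\int v_{i-1}\,dx$. Chaining these inequalities,
\begin{equation}\label{eq:chain}
\int v_n\,dx\ge W^*(\theta)\ge W^*(\theta_0)-C(2\epsilon).
\end{equation}

Next, let $p_c$ be the probability under $x$ that $a_i\in c$. If $p_c>0$, let $\mu_c$ be the conditional distribution of $\omega$ given this event. Take any $b\in A_i$, and let $c'$ be the cell that \eqref{eq:cover} assigns to it. Conditional on $a_i\in c$, obeying yields at most $w_i(c,\mu_c)+\beta_c$. Switching to a fixed action in $c'$ yields at least $w_i(c',\mu_c)+\beta_{c'}-t\ge w_i(b,\mu_c)$. Hence
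\begin{equation}\label{eq:approx}
u_i(c,\mu_c)-u_i(b,\mu_c)\ge\epsilon\big(\|u_i^b\|_2^2-\|u_i^c\|_2^2\big)-\beta_c\quad\text{for all }b\in A_i .
\end{equation}

\paragraph{Step 4: the choice among duplicates hardly matters.}
Let $\pi$ draw $a$ from $x(\cdot\mid\omega)$ and tell each receiver only the cell of his action. A \emph{selection} $\tau$ assigns to each cell $c$ of each receiver a distribution $\tau_c$ on $c$. Let $F(\tau)$ be the sender's payoff when the receivers respond to $\pi$ according to $\tau$. For the selection $\sigma=(\sigma_c)$ we have $F(\sigma)=\int v_n\,dx$.

The right side of \eqref{eq:approx} is at least $-2\epsilon$. So every selection produces an outcome that is $2\epsilon$-obedient at $\theta_0$, and $F\le W^*_{2\epsilon}(\theta_0)$.

Suppose each $\tau_c$ is supported on $R_c$. Since $|R_c|\le N$, we have $\sigma_c\ge\tau_c/N$. Each receiver's part of $\sigma$ is therefore a mixture, with weights $1/N$ and $1-1/N$, of his part of $\tau$ and another selection. As $F$ is affine in each receiver's part,
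\[
F(\sigma)\le N^{-n}F(\tau)+(1-N^{-n})W^*_{2\epsilon}(\theta_0).
\]
Combining this with \eqref{eq:chain} gives
\begin{equation}\label{eq:select}
F(\tau)\ge W^*(\theta_0)-N^n\Delta_\epsilon,\qquad
\Delta_\epsilon:=W^*_{2\epsilon}(\theta_0)-W^*(\theta_0)+C(2\epsilon).
\end{equation}
By Lemma~\ref{lem:usc} and continuity, $\Delta_\epsilon\to0$ as $\epsilon\downarrow0$.

\paragraph{Step 5: shifting beliefs.}
Define a policy $\pi'$ with one extra null signal for each receiver. With probability $1/(1+2n\epsilon)$ it runs $\pi$. For each $i$, with probability $2\epsilon/(1+2n\epsilon)$ it does the following instead. It draws a cell $c$ of receiver $i$ with probabilities $p_c$, independently of the state. It sends $c$ to receiver $i$ with probability $u_i(c,\omega)$, and the null signal otherwise. All other receivers get the null signal.

After signal $c$, receiver $i$'s posterior is proportional to the measure $\mu_c+2\epsilon\,u_i^c\,\mu_0$. If $b$ is a best reply to it, then by \eqref{eq:approx},
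\begin{align*}
0&\ge u_i(c,\mu_c)-u_i(b,\mu_c)+2\epsilon\langle u_i^c,u_i^c-u_i^b\rangle\\
&\ge\epsilon\big(\|u_i^b\|_2^2-\|u_i^c\|_2^2\big)-\beta_c+2\epsilon\|u_i^c\|_2^2-2\epsilon\langle u_i^c,u_i^b\rangle
\;=\;\epsilon\|u_i^b-u_i^c\|_2^2-\beta_c .
\end{align*}
By \eqref{eq:gauge}, $b$ is within $r$ of $c$, and hence within $2r$ of $R_c$.

Take any equilibrium of $\pi'$ at $\theta_0$. Moving each action played after signal $c$ to a nearest point of $R_c$ defines a selection to which \eqref{eq:select} applies. By \eqref{eq:mod}, the sender's payoff conditional on $\pi$ being run is at least $W^*(\theta_0)-N^n\Delta_\epsilon-\gamma$. Since $v\ge0$,
\[
\Wl(\theta_0,\pi')\ge\frac{W^*(\theta_0)-N^n\Delta_\epsilon-\gamma}{1+2n\epsilon}.
\]
Letting $\epsilon\downarrow0$ gives $g\le\gamma$. As $\gamma$ is arbitrary, $g=0$. \qed

\section{Proofs for Section~\ref{sec:more}}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
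Write $\theta_0=u$ and $\theta^t=u-t(2v-1)$. This type lies in $\Ball_t(u)$ and has the same best replies as $u-2tv$. Put $h(t)=W^*(u)-W^*(\theta^t)$, so that $h(t)\le C(t)$.

Let $\delta\ge0$ and $\theta\in\Ball_\delta(u)$. At a belief $\mu$, let $a$ be a best reply for $\theta^t$ and let $b$ be a best reply for $\theta$. Then
\[
2t\,[v(a,\mu)-v(b,\mu)]\le u(a,\mu)-u(b,\mu)\le2\delta .
\]
Thus $\Wl(\theta,\pi)\ge W(\theta^t,\pi)-\delta/t$ for every $\pi$. It follows that $M(\delta)\le h(t)+\delta/t$, which proves \eqref{eq:rate}. The case $\delta=0$ gives $g\le h(t)$. So $g\le h(t)\le C(t)\le M(t)$ for all $t>0$, and Proposition~\ref{prop:suff} shows that all these quantities tend to $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\Omega=\{0,1\}$ with a uniform prior, and identify a belief with the probability $z$ of state $1$. Let $A=\{0,1/m,\dots,1\}$, $u(a,\omega)=-(a-\omega)^2$ and $v(a,\omega)=a$. The receiver picks a grid point nearest to $z$, so the sender gets at most $z+\frac1{2m}$. Splitting the prior between $\frac1{2m}$ and $1-\frac1{2m}$ attains this bound. Hence $W^*(u)=\frac12+\frac1{2m}$.

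\emph{The ignorant sender.} Let $\delta=1/(4m^2)$, and consider the two types $u\pm\delta(-1)^{ma}$. For one of them the threshold between actions $(k-1)/m$ and $k/m$ is $(k-\frac34)/m$, and for the other it is $(k-\frac14)/m$. Each type's thresholds increase with $k$, so his highest best reply to $z$ is $1/m$ times the number of his thresholds at or below $z$. The two types' thresholds together are the points $(2j-1)/(4m)$ for $j=1,\dots,2m$. At most $2mz+\frac12$ of them lie at or below $z$. The sender's average payoff over the two types is thus at most $z+\frac1{4m}$, and $M(\delta)\ge\frac1{4m}=\sqrt\delta/2$.

\emph{The informed sender.} Let $\theta=u+p$ with $\|p\|\le t$. The affine function $\theta(a,\cdot)$ has slope within $2t$ of $2a-1$.

Suppose $t\ge\frac1{2m}$. Let $V(z)=\max_a\theta(a,z)$, and let $a(z)$ be the highest best reply. Then
\[
-2t\le V(1)-V(0)\le\int_0^1\big(2a(z)-1+2t\big)\,dz .
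\]
Uniformly distributed posteriors therefore yield at least $\frac12-2t\ge W^*(u)-3t$.

Suppose $t<\frac1{2m}$. Then the slopes strictly increase with $a$. Let $I$ be $[0,\frac12]$ or $[\frac12,1]$. Divide $I$ at points $z_1\le\dots\le z_k$ into intervals on which $a_0<\dots<a_k$ are successively optimal. The endpoints of $I$ belong to $A$, so the best replies to them are within $\sqrt{2t}\le\frac18$ of them. Hence $a_k-a_0\ge\frac14$. Indifference at the points $z_j$ gives
\[
\sum_{j=1}^k(a_j-a_{j-1})(2z_j-a_j-a_{j-1})=\sum_{j=1}^k\big[p(a_{j-1},z_j)-p(a_j,z_j)\big]\le3t .
\]
For the last inequality, regroup the sum into two boundary terms, each at most $t$, and the increments of $p(a_j,\cdot)$ over the successive intervals, which total at most $2t|I|=t$. So $2z_j-a_j-a_{j-1}\le12t$ for some $j$. Since $a_j-a_{j-1}\ge1/m$, this gives $a_j\ge z_j+\frac1{2m}-6t$. Splitting the prior between one such belief in each half of $[0,1]$ yields at least $W^*(u)-6t$.
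\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
The inequality $h\ge g\ge0$ in the proof of Theorem~\ref{thm:one} holds at every benchmark. So $s\mapsto W^*(\theta+sv)$ is nondecreasing. By that theorem, the loss $g$ at $\theta+sv$ is the jump of this function from the left at $s$. It therefore vanishes for all but countably many $s$, which also gives density.

As a function of the benchmark, $g=\lim_{\delta\downarrow0}C(\delta)$ is $W^*$ minus its lower semicontinuous envelope. Thus $g$ is upper semicontinuous, and $\{g=0\}$ is a $G_\delta$ set. If $v\equiv0$, every type belongs to it. Otherwise its complement is a Borel set that meets every line parallel to $v$ in a null set, so $\{g=0\}$ is prevalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Omega=\{0,1\}$ with a uniform prior, and put $k=2m-1$. Let $A_1=\{0,\dots,3m-2\}$ and $A_2=\{0,\dots,m-1\}$. The benchmark utilities are
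\[
u_1(a,\omega)=-(a_1-k\omega-a_2)^2,\qquad u_2\equiv0 .
\]
Call $m-1$ and $2m-1$ the \emph{targets}. The sender gets $v=1$ if $a_1$ is a target, and $v=0$ otherwise.

\emph{The value is locally constant.} Fix $\theta\in\Ball_{1/2}(\theta_0)$, and leave receiver 2 uninformed. Let $q\in\Delta(A_2)$ have mean $\bar q\in[0,m-1]$. Split receiver 1's belief between
\[
z^-=\frac{m-1-\bar q}{k}\in\big[0,\tfrac12\big)\qquad\text{and}\qquad z^+=\frac{2m-1-\bar q}{k}\in\big(\tfrac12,1\big].
\]
If receiver 2 plays $q$, the conditional mean of $k\omega+a_2$ is exactly a target at each of these beliefs. Under $u_1$ any other action loses at least $1$, so that target is a best reply under $\theta_1$.

The resulting distribution $\nu_q$ of $(a_1,\omega)$ is continuous in $q$. By Kakutani's theorem, some $q$ is a best reply to $\nu_q$ under $\theta_2$. For this $q$ we have an equilibrium with sender payoff $1$.

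\emph{No policy is robust.} Fix $\delta>0$. For $j\in A_2$, let $\theta^j\in\Ball_\delta(\theta_0)$ give receiver 1 the utility $u_1-\delta v$ and receiver 2 the utility $\delta\mathbf 1\{a_2=j\}$. At $\theta^j$, receiver 2 plays $j$ under any policy. Both neighbors of each target lie in $A_1$ and are not targets. So receiver 1 plays a target $b$ at belief $z$ only if $|kz+j-b|<\frac12$.

The $2m$ integers $b-j$ are distinct, so for each $z$ this happens for at most one $j$. The distribution of $z$ depends only on the policy. Hence $\sum_jW(\theta^j,\pi)\le1$ for every $\pi$, and $M(\delta)\ge1-1/m$. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Let $u_i$ be the benchmark utilities, and let $\theta'_i=u_i-2\delta a_i$. Then $\theta'\in\Ball_{2\bar m\delta}(\theta_0)$. Let $x$ be an optimal obedient outcome at $\theta'$, and let $\pi$ recommend actions according to $x$.

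Fix $\theta\in\Ball_\delta(\theta_0)$. Restrict each receiver to actions at least as high as his recommendation, and take an equilibrium of this finite game. Suppose $a_i$ is recommended and $b<a_i$. If the others obeyed, the expected gain under $u_i$ from playing $a_i$ rather than $b$ would be at least $2\delta$, by obedience at $\theta'$. They play weakly higher actions, so by increasing differences the gain is still at least $2\delta$. Under $\theta_i$ it is therefore nonnegative.

No excluded action is a profitable deviation, so we have an equilibrium of the unrestricted game. Since $v$ is nondecreasing,
\[
W(\theta,\pi)\ge\int v\,dx=W^*(\theta')\ge W^*(\theta_0)-C(2\bar m\delta).
\]
The equivalence now follows from Lemma~\ref{lem:reduce}.
\end{proof}

\end{document}
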